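\documentclass[prl,amssymb,twocolumn,tightenlines]{revtex4-1}

\usepackage{amsmath}

\begin{document}

\title{Super-resolved phase measurements beyond the visibility limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parity and zero-photon detection produce super-resolved
interference peaks from ordinary laser light. However, when the
arms of the interferometer are not perfectly mode matched, these
peaks decay exponentially with the average photon number
$\bar{n}$. An experiment with a visibility of $V=0.99981$ followed
the shot noise limit only up to 200 photons. We show theoretically
that the decay can be eliminated without knowing the mismatch, by
omitting from the count those photons that belong to singlet
pairs. The parity peak is then at least $V$ high for every
$\bar{n}$, and its width keeps decreasing as $1/\sqrt{\bar{n}}$.
At the above visibility and with ideal detection, the zero-count
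signal comes within $0.8\%$ of the shot noise limit for all
$\bar{n}\geq10$. In the bright limit, no mode-insensitive
photon-counting network with a binary output, even an adaptive
one, comes within $25\%$. A linear-optical version, in which the
bright output programs a mode filter, is also derived. With
squeezed vacuum it surpasses the shot noise limit for arbitrarily
bright pulses.
\end{abstract}

\maketitle

Many precise measurements of length, time and refractive index are
measurements of an optical phase. The signal of such a measurement
has two figures of merit. Its resolution is the width of its
narrowest feature, which for an intensity fringe is half the
wavelength $\lambda$. Its sensitivity is the smallest phase change
that stands out from the noise. For a laser pulse of $\bar{n}$
photons on average, this change is no smaller than
$1/\sqrt{\bar{n}}$, the shot noise limit (SNL).

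Entangled states can improve both figures, but they are fragile
and contain few photons \cite{Giovannetti11,Dowling08}. Gao
\textit{et al.} found that coherent states are enough for a peak
of width $\sqrt{2/\bar{n}}$ with sensitivity at the SNL, if the
photon-number parity is recorded at the dark port \cite{Gao10}.
Cohen \textit{et al.} demonstrated this scheme, together with a
simpler one based on the probability $P_0$ of detecting no photon
\cite{Cohen14}. Narrow peaks have also been obtained by binning
homodyne data, with coherent \cite{Distante13,Wang19} and squeezed
light \cite{Schafermeier18,Xu19}. Recently, Wildfeuer showed that
in an ideal interferometer $P_0$ is asymptotically the narrowest
full-contrast fringe of coherent light \cite{Wildfeuer26}.

The attraction of coherent states is that $\bar{n}$ is easily
increased. Nevertheless, a visibility $V<1$ leaves
$\bar{n}(1-V)/2$ background photons at the dark port, and a single
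one of them spoils either parity or $P_0$. In Ref.~\cite{Cohen14}
this was the main limitation. Although $V$ was 0.99981, the
sensitivity departed from the SNL above 200 photons. Binned
homodyne detection tolerates background but loses information.
With the window chosen in Ref.~\cite{Distante13}, its sensitivity
is $1.37/\sqrt{\bar{n}}$.

In this Letter we show that a visibility defect caused by mode
mismatch sets no limit on the useful photon number. We derive
modified parity and $P_0$ signals whose heights and sensitivities
relative to the SNL do not decay with $\bar{n}$, and which require
no knowledge of the mismatched modes. Additionally, we prove that
mode-insensitive photon counting cannot reproduce them, and
describe a feed-forward receiver that performs equally well for
bright pulses.

The quantity we propose to count is the number of \emph{unpaired}
photons at the dark port. Let $\hat{a}_k$ and $\hat{b}_k$ be the
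annihilation operators of the bright and dark ports, where $k$
runs over their spatial and spectral modes, and let $\hat{N}_a$
and $\hat{N}_b$ be their photon numbers, with sum $\hat{N}$. The
Stokes operators $\hat{J}_+=\sum_k\hat{a}_k^\dagger\hat{b}_k$ and
$\hat{J}_z=(\hat{N}_a-\hat{N}_b)/2$ define a total spin, with
$\hat{J}^2=\hat{\jmath}(\hat{\jmath}+1)$, to which the path of
every photon contributes a spin one-half. If there is only one
mode per port, then $j=N/2$. Otherwise, some of the photons can
form singlet pairs. There are $s=N/2-j$ such pairs, and each puts
one photon in the dark port, whatever the phase. Subtracting them
leaves
\begin{equation}\label{K}
\hat{K}=\hat{N}_b-\hat{s}=\hat{\jmath}-\hat{J}_z\,.
\end{equation}
Our two signals are the parity $\Pi=\langle(-1)^{\hat{K}}\rangle$
and the probability $Z$ that $K=0$. Every pulse gives an outcome,
and none is discarded.

The decomposition into singlets and a total spin is well known. It
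has been used to describe multimode polarization
\cite{Karassiov93,Adamson07}, to purify qubits \cite{Cirac99}, and
to resolve incoherent sources \cite{Almeida21}. Projections onto
$J_z=j$ appear in state estimation \cite{Keyl06}. Closest to our
work is the finding that many mixed qubits behave asymptotically
as a displaced thermal oscillator with excitation number $j-J_z$
\cite{Guta06,Hayashi08}. We apply this structure to the dark
fringe, and obtain line shapes and a sensitivity bound that hold
at finite $\bar{n}$.

Consider a balanced Mach-Zehnder interferometer fed by a coherent
pulse, and let $\bar{n}$ be the average photon number in both
outputs after losses. The arms deliver the normalized modes $u_1$
and $u_2$ with phases $\pm\theta/2$, where $\theta$ is measured
from the dark fringe. The overlap $\langle u_1|u_2\rangle=V$ is
the visibility, and we take $0<V<1$. We can write
$u_{1,2}=\sqrt{p}\,u_+\pm\sqrt{q}\,u_-$, with orthonormal $u_\pm$,
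$p=(1+V)/2$ and $q=(1-V)/2$. The bright and dark outputs are
coherent states with amplitudes
\begin{align}
\alpha&=\sqrt{\bar{n}}\left(\sqrt{p}\cos\tfrac{\theta}{2}\,u_+
+i\sqrt{q}\sin\tfrac{\theta}{2}\,u_-\right),\nonumber\\
\delta&=\sqrt{\bar{n}}\left(i\sqrt{p}\sin\tfrac{\theta}{2}\,u_+
+\sqrt{q}\cos\tfrac{\theta}{2}\,u_-\right).\label{Fields}
\end{align}
The fraction of the light in the bright port is
$c=(1+V\cos\theta)/2$.

The usual signals are $e^{-\beta\bar{n}(1-c)}$, with $\beta=1$ for
$P_0$ and $\beta=2$ for parity, so their heights are
$e^{-\beta\bar{n}q}$. As in Ref.~\cite{Cohen14}, we take the
resolution to be the $1/e$ half width of a peak, and the
sensitivity $\Delta\theta$ to be the standard deviation of an
observable divided by the slope of its mean. From
$(dc/d\theta)^2=(p-c)(c-q)\leq p-c$, $1-c=q+(p-c)$, and the
inequality $e^{a+b}-1\geq b\,e^a$ for $a,b\geq0$, the usual
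signals obey
\begin{equation}\label{Old}
\Delta\theta\geq\frac{e^{\beta^2\bar{n}q/2}}{\sqrt{\bar{n}}}
\end{equation}
at every phase. This is the exponential loss that we wish to
remove.

In order to calculate $\Pi$ and $Z$, we note that the $N$-photon
component of a coherent state consists of $N$ photons with the
same wave function. The Stokes operators act only on their paths.
After tracing over the modes, the state is therefore
$\rho^{\otimes N}$, with a Poissonian $N$ and
\begin{equation}\label{Rho}
\rho=\tfrac{1}{2}\left(1+V\cos\theta\,\sigma_z
+V\sin\theta\,\sigma_y\right).
\end{equation}
Here $\rho_{11}=c$ and $\det\rho=pq$. The modes $u_\pm$ have
dropped out, so they may even change from pulse to pulse.

We use two standard facts about the addition of spins. First, the
multiplicity $d_{N,s}$ of spin $j=N/2-s$ is the number of walks
from zero, with $N-s$ unit steps up and $s$ down, that never
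become negative. Second, for a $2\times2$ matrix $M$, the operator
$M^{\otimes N}$ acts on each such multiplet as $(\det M)^s$ times
the symmetric power of $M$ of degree $2j$. Its diagonal element at
$J_z=j$ is thus $(\det M)^sM_{11}^{2j}$. Its trace on the
multiplet is $(zz')^s(z^{2j+1}-z'^{\,2j+1})/(z-z')$, where $z$ and
$z'$ are the eigenvalues of $M$. All the required sums can be
expressed by the function
\begin{equation}\label{B}
B(z)=e^{-\bar{n}}\sum_{N=0}^\infty\frac{\bar{n}^N}{N!}
\sum_{s\leq N/2}d_{N,s}(pq)^sz^{N-2s}\,.
\end{equation}
As the traces on all multiplets add up to $(z+z')^N$,
\begin{equation}\label{Identity}
zB(z)-z'B(z')=(z-z')\,e^{-\bar{n}(1-z-z')}
\end{equation}
whenever $zz'=pq$. The coefficients of $B$ are nonnegative and
$\sum_sd_{N,s}\leq2^N$. Hence, for $|z|\leq\sqrt{pq}$,
\begin{equation}\label{Eps}
|B(z)|\leq\epsilon\equiv e^{-\bar{n}(1-\sqrt{1-V^2})}\,.
\end{equation}

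Choosing $M=\rho$ gives $Z=B(c)$, which decreases monotonically on
both sides of the dark fringe. For $|\theta|\leq\pi/2$ we have
$c\geq\sqrt{pq}$, and Eq.~\ref{Identity} with $z=c$ gives
\begin{equation}\label{Z}
Z=He^{-u}+(1-H)B(pq/c)\,,
\end{equation}
where
\begin{equation}\label{Hu}
H=1-\frac{pq}{c^2}\,,\quad
u=\bar{n}\Big(1-c-\frac{pq}{c}\Big)
=\frac{\bar{n}V^2\sin^2\theta}{4c}\,.
\end{equation}
The second term of Eq.~\ref{Z} lies between 0 and $\epsilon$.

For parity we write $(-1)^K=(-1)^s\sigma_z^{\otimes N}$ and choose
$M=\rho\sigma_z$. Its eigenvalues are $z_+$ and $-z_-$, where
$z_\pm=(W\pm V\cos\theta)/2$, $W=\sqrt{1-V^2\sin^2\theta}$ and
$z_+z_-=pq$. The factor $(-1)^s$ cancels the sign of $(\det M)^s$,
and thus $W\Pi=z_+B(z_+)+z_-B(-z_-)$. By Eq.~\ref{Identity},
\begin{equation}\label{Parity}
\Pi=\frac{V\cos\theta}{W}\,e^{-\bar{n}(1-W)}
+\frac{z_-}{W}\big[B(z_-)+B(-z_-)\big].
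\end{equation}
For $|\theta|\leq\pi/2$ we have $z_-\leq\sqrt{pq}\leq W/2$, so the
second term again lies between 0 and $\epsilon$. On the other half
of the period, Eq.~\ref{Identity} for the pair $-z_\pm$ gives
$W\Pi=z_+[B(z_+)+B(-z_+)]+(z_--z_+)e^{-\bar{n}(1+W)}$. There
$0\leq\Pi\leq\epsilon$, and no second peak appears.

At $\theta=0$, Eqs.~\ref{Z} and \ref{Parity} show that for every
$\bar{n}$
\begin{equation}\label{Heights}
\Pi(0)\geq V\,,\qquad Z(0)\geq\frac{2V}{1+V}\,.
\end{equation}
For bright pulses at fixed $x=V\sqrt{\bar{n}}\,\theta$, they
become
\begin{equation}\label{Limit}
\Pi\rightarrow Ve^{-x^2/2}\,,\qquad
Z\rightarrow\frac{V}{p}\,e^{-x^2/4p}\,,
\end{equation}
in agreement with the oscillator picture of
Refs.~\cite{Guta06,Hayashi08}. The resolutions are
$\sqrt{2/\bar{n}}/V$ and $2\sqrt{p/\bar{n}}/V$. In such limits,
here and below, the slopes converge along with the signals. The
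reason is that the phase is generated by $\hat{G}$, half the
photon-number difference between the arms. For any observable
bounded by one, the second derivative of its mean with respect to
$\theta$ is at most $4\langle\hat{G}^4\rangle^{1/2}=O(\bar{n})$ in
magnitude. The second derivative with respect to $x$ is therefore
uniformly bounded.

The sensitivity of $Z$ can be bounded without taking a limit. Let
a walker start at zero and step up and down at Poissonian rates
$c$ and $pq/c$, for a time $\bar{n}$. By Eq.~\ref{B} and the
meaning of $d_{N,s}$, we have exactly $Z=Qe^{-u}$, where $Q$ is
the probability that the walker never becomes negative. Increasing
$c$ amounts to adding up steps and deleting down steps, which
cannot decrease $Q$. As $du/dc=-\bar{n}H$, it follows that
$dZ/dc\geq\bar{n}HZ$. We combine this with
$(dc/d\theta)^2=cu/\bar{n}$ and $Z\geq He^{-u}$, and obtain for
$|\theta|\leq\pi/2$
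\begin{equation}\label{Sensitivity}
\frac{1}{\bar{n}\,\Delta\theta^2}
=\frac{(dZ/d\theta)^2}{\bar{n}Z(1-Z)}
\geq\frac{cH^3u}{e^u-H}\,.
\end{equation}
This is our main result. If the working point is set by a fixed
value of $u$, then $c$ and $H$ increase with $\bar{n}$, towards
$p$ and $V/p$. Unlike Eq.~\ref{Old}, the bound thus improves as
the pulse becomes brighter. For $u=\sqrt{1-V}$ its bright limit is
\begin{equation}\label{Asymptotic}
\sqrt{\bar{n}}\,\Delta\theta\leq1+\tfrac{1}{2}\sqrt{1-V}+O(1-V)\,.
\end{equation}

All our numerical examples use the visibility of
Ref.~\cite{Cohen14}, $V=0.99981$. For $u=0.014$ and $\bar{n}=10$
we find $c=0.99850$ and $H=0.999905$, and the right side of
Eq.~\ref{Sensitivity} is 0.9846. By monotonicity,
\begin{equation}\label{Number}
\Delta\theta\leq\frac{1.008}{\sqrt{\bar{n}}}
\qquad\text{for all }\bar{n}\geq10\,.
\end{equation}
Poissonian dark counts with average $n_d$ multiply the signals by
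$e^{-\beta n_d}$, and replace $e^u$ in Eq.~\ref{Sensitivity} by
$e^{u+n_d}$. The reported dark count and pulse rates of 400\,Hz
and 250\,kHz correspond to $n_d=0.0016$. With $u=0.056$ and 4200
photons, the sensitivity is then $\lambda/395$, compared with the
measured $\lambda/(230\pm15)$ and an SNL of $\lambda/407$. The
parity peak keeps its $\lambda/288$ width, while its height rises
from 0.45 to more than 0.996. For $10^6$ photons, the parity
resolution is $\lambda/4440$ and the sensitivity of $Z$ is
$\lambda/6100$. The usual parity peak would have a height of
$e^{-190}$.

Little room is left for improvement with coherent light, even if
the modes are known. The sensitivity is bounded by the SNL. The
resolution is bounded by the overlap of the outputs at 0 and
$\theta$, which is
$e^{-\bar{n}(1-\cos\frac{\theta}{2})}\geq e^{-\bar{n}\theta^2/8}$.
The probability $P$ of any outcome obeys the statistical distance
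inequality \cite{Braunstein94,Wildfeuer26}
\begin{equation}\label{Angle}
\arccos\sqrt{P(\theta)}-\arccos\sqrt{P(0)}
\leq\arccos e^{-\bar{n}\theta^2/8}\,.
\end{equation}
For $P(0)=V/p$, the resolution is thus no better than
$1.974/\sqrt{\bar{n}}$, whereas $Z$ approaches
$2.000/\sqrt{\bar{n}}$.

One may suspect that a better processing of ordinary counts would
achieve the same. Let the two outputs enter any finite network of
beam splitters, phase shifters and photon counters, with vacuum at
its other inputs. Its elements treat all modes $k$ alike, and
their settings may depend on earlier counts. This mode-insensitive
receiver reports a function $A$ of all the counts, with
$|A|\leq1$. We fix $V$, allow the receiver and a reference phase
$\theta_0$ to depend on $\bar{n}$, and now set
$x=V\sqrt{\bar{n}}(\theta-\theta_0)$. We will show that every
sequence $\bar{n}\rightarrow\infty$ has a subsequence on which
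\begin{equation}\label{Gauss}
\langle A\rangle\rightarrow S(x)=\int f(y)\,\varphi(y-x)\,dy
\end{equation}
for some bounded $f$, where $\varphi$ is the standard normal
density. Moreover, the limiting variance of $A$ is at least that
of $f(y)$. In other words, the receiver is no better than one
processed homodyne sample. The proof follows Le Cam's method
\cite{Vaart98}, and handles adaptivity by adding a normal
variable, as in Ref.~\cite{Armstrong22}. A related gap between
adaptive and collective measurements is known in state
discrimination \cite{Calsamiglia10}.

Given the earlier counts, the count $N_m$ of detector $m$ is
Poissonian with mean $\mu_m(x)=\bar{n}\,\mathrm{tr}(\rho E_m)$.
The $2\times2$ matrices $E_m\geq0$ satisfy $\sum_mE_m\leq1$ for
every history, and we omit those that vanish. Let
$\mu_m=\mu_m(0)$. Because $\rho\geq q>0$,
\begin{equation}
e_m\equiv\frac{\mu_m(x)}{\mu_m}-1=xt_m+O(\bar{n}^{-1})\,,
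\end{equation}
where $t_m=\mu_m'(0)/\mu_m=O(\bar{n}^{-1/2})$. The constants
depend only on $V$ and $x$. The matrix
$\Lambda=2\partial_\theta\rho$ satisfies $\Lambda^2=V^2$ and
$\partial_\theta\rho=(\Lambda\rho+\rho\Lambda)/2$. By the
Cauchy-Schwarz inequality \cite{Braunstein94},
$[\mathrm{tr}(E_m\partial_\theta\rho)]^2\leq
\mathrm{tr}(\rho E_m)\,\mathrm{tr}(\Lambda\rho\Lambda E_m)$, and
therefore $I=\sum_m\mu_mt_m^2\leq1$ for every history. The
likelihood ratio $L$ of the whole record, between $x$ and 0, is
given by
\begin{align}
\ln L={}&\sum_m(N_m-\mu_m)\ln(1+e_m)\nonumber\\
&-\sum_m\mu_m\left[e_m-\ln(1+e_m)\right]\nonumber\\
={}&xY-\tfrac{1}{2}x^2I+R\,,
\end{align}
where $Y=\sum_m(N_m-\mu_m)t_m$. We denote averages at $x=0$ by
$\mathbb{E}$. The terms $N_m-\mu_m$ are martingale differences
with conditional variances $\mu_m$, and $\sum_m\mu_m\leq\bar{n}$.
Hence $\mathbb{E}R^2=O(\bar{n}^{-1})$.

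Next, take an independent standard normal variable $\nu$ and
define $X=Y+\sqrt{1-I}\,\nu$. The product
$\prod_m\exp[xt_mN_m-\mu_m(e^{xt_m}-1)]$ has mean one, and for
every record it equals $\exp[xY-x^2I/2+O(\bar{n}^{-1/2})]$. Thus
$\mathbb{E}e^{xX}\rightarrow e^{x^2/2}$ for all $x$, so $X$ tends
to a standard normal variable and its moments converge. We pass to
a subsequence on which the pair $(A,X)$ converges in distribution.
The variable $\tilde{L}=L\exp[x\sqrt{1-I}\,\nu-x^2(1-I)/2]$ has
mean one and satisfies $\langle A\rangle=\mathbb{E}(A\tilde{L})$.
It converges, jointly with $A$, to $e^{xX-x^2/2}$. As this limit
also has mean one, $\tilde{L}$ is uniformly integrable and the
limit can be taken inside the average. This proves Eq.~\ref{Gauss}
with $f(y)=\mathbb{E}(A|X=y)$ in the limiting distribution. The
same argument for $A^2$, with $\mathbb{E}(A^2|X)\geq f(X)^2$,
proves the statement on the variance.

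Three consequences follow. First, suppose that $A$ has only the
values 0 and 1, and place $\theta_0$ at its most sensitive point.
Write $S(0)=\Phi(a)$, where $\Phi$ is the normal distribution
function. The slope $|\int yf\varphi\,dy|$ is largest when $f$ is
a step, and is then $\varphi(a)$. Comparing the normal measures of
a square and its circumscribed disc gives
$[2\Phi(a)-1]^2\leq1-e^{-a^2}$, which is
$\Phi(1-\Phi)\geq\pi\varphi^2/2$. If instead $P=\mathbb{E}A$ tends
to zero, the slope is $\mathbb{E}(AX)$, and
$[\mathbb{E}(AX)]^2/P\leq(P\,\mathbb{E}X^4)^{1/2}\rightarrow0$.
The case $P\rightarrow1$ follows by using $1-A$. Therefore
\begin{equation}\label{NoGo}
\liminf_{\bar{n}\rightarrow\infty}\sqrt{\bar{n}}\,\Delta\theta
\geq\frac{\sqrt{\pi/2}}{V}>1.25\,.
\end{equation}
The factor $\pi/2$ is the familiar cost of reducing a normal
sample to one bit \cite{Ribeiro06}, so it also applies to two-bin
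homodyne detection \cite{Distante13,Go26}. (The value
$1.03/\sqrt{\bar{n}}$ quoted for a vanishing homodyne window
\cite{Feng14} is obtained with a probability density in place of a
probability.) Equation \ref{Sensitivity} with $u=0.43$ surpasses
the limit of Eq.~\ref{NoGo} for every $V\geq0.78$.

Second, if the binary signal is a symmetric peak centered at
$\theta_0$, then $S(x)=e^{-x^2/2}\int f\varphi\cosh(xy)\,dy$. For
a given height $2\Phi(a)-1$, this is smallest when $f$ is one for
$|y|\leq a$ and zero elsewhere. Hence
$S(x)\geq\Phi(a-x)-\Phi(-a-x)$. The height of $Z$ in our example
corresponds to $a=3.90$, and the $1/e$ point then lies beyond
$x=4.2$, compared with $x=2.0$ for $Z$. At the same false alarm
probability, such a receiver needs over 4.4 times as many photons
to detect a given small shift of unknown sign with probability
$1-1/e$.

Third, more output values do not help near the top of a peak. Let
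$S$ be nonconstant with $S'(0)=0$. Under the density
$\varphi(y-x)$, the variables $v_1=y-x$ and
$v_2=y\varphi(y)/\varphi(y-x)$ have zero means, variances 1 and
$(1+x^2)e^{x^2}$, and covariance 1. Their covariances with $f$ are
$S'(x)$ and $S'(0)=0$. Applying the Cauchy-Schwarz inequality to
$f$ and the part of $v_1$ that is orthogonal to $v_2$, we find
\begin{equation}\label{Blind}
\lim\frac{1}{V^2\bar{n}\,\Delta\theta^2}
\leq1-\frac{e^{-x^2}}{1+x^2}\,.
\end{equation}
At the working point of Eq.~\ref{Number}, where $x^2=0.056$, the
sensitivity of any such signal is more than three times worse than
the SNL.

In order to realize our signals, a receiver must therefore leave
this class. A direct route uses the fact that $\hat{J}_+$ lowers
$K$ by one and annihilates only the states with $K=0$. A Raman-type
decay with the jump operator $\hat{J}_+$, which moves photons from
the dark beam to the bright one equally for all modes, emits
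exactly $K$ quanta. This readout was proposed for spins in
Ref.~\cite{Guta08}. An optical version would need a strong
nonlinearity.

Linear optics is sufficient when the unknown $u_\pm$ lie in a
known space of $D$ modes. The dark beam is delayed, while the
bright beam is measured by heterodyne detection in all $D$ modes.
The result is $\zeta=\alpha+\xi$, where $\xi$ has independent
standard complex normal components. A programmable filter then
transmits only the mode $\zeta/\|\zeta\|$ of the dark beam to the
photon counter. The overall phase of $\zeta$ is not used. Bright
outputs have served before to calibrate the leakage of nulling
interferometers \cite{Lane06}. Here the leakage is removed before
detection, along with its shot noise.

The counter receives a coherent state of amplitude
$\gamma=\langle\zeta|\delta\rangle/\|\zeta\|$. From
Eq.~\ref{Fields},
\begin{equation}
\langle\zeta|\delta\rangle
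=\tfrac{i}{2}\bar{n}V\sin\theta+\|\delta\|\,\xi_0\,,
\end{equation}
where $\xi_0$ is a standard complex normal variable. Let
$\bar{n}\rightarrow\infty$ at fixed $x=V\sqrt{\bar{n}}\,\theta$,
with $p\bar{n}/(p\bar{n}+D)\rightarrow\eta$. Then
$\|\delta\|^2/\bar{n}\rightarrow q$. As $\|\zeta\|^2$ has mean
$\|\alpha\|^2+D$ and variance $2\|\alpha\|^2+D$, its ratio to
$p\bar{n}+D$ tends to one in probability. Thus $\gamma$ converges
in distribution to $\sqrt{\eta/p}\,(ix/2+\sqrt{q}\,\xi_0)$, and a
Gaussian integral gives the signals
\begin{equation}\label{Filter}
\langle e^{-\beta|\gamma|^2}\rangle\rightarrow
\frac{p}{p+\beta\eta q}
\exp\left[-\frac{\beta\eta x^2}{4(p+\beta\eta q)}\right].
\end{equation}
The background has fallen from $\bar{n}q$ photons to at most
$q/p$, because the fraction that the filter transmits decreases as
$1/\bar{n}$. For $D\ll\bar{n}$ we have $\eta=1$, and a standard
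single-photon detector gives the signal $pe^{-x^2/4}$. At
$x^2/4=0.014$ its sensitivity is again within $0.8\%$ of the SNL.

The same receiver also protects super-sensitivity. Parity
detection with squeezed vacuum at the second input is known to
surpass the SNL in an ideal interferometer \cite{Seshadreesan11}.
With mismatch, the coherent light in the dark mode $u_-$
suppresses that peak by $e^{-2\bar{n}q}$. Let the squeezed input
$\hat{g}$ have the same wave packet as the laser, and let its real
and imaginary quadratures have variances $1/\kappa$ and $\kappa$,
in vacuum units. We keep $\kappa$ and $D$ fixed. The output is a
zero-mean Gaussian state, independent of $\bar{n}$ and continuous
in $\theta$, displaced by the amplitudes of Eq.~\ref{Fields}. At
$\theta=0$ its only modes with non-vacuum fluctuations are
$\hat{b}_+=\sqrt{p}\,\hat{g}+\sqrt{q}\,\hat{v}$ and
$\hat{a}_-=\sqrt{q}\,\hat{g}-\sqrt{p}\,\hat{v}$, where $\hat{v}$
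is in the vacuum state. For each value of $\xi=\zeta-\alpha$, the
filter mode tends to $u_+$, and its displacement tends to
$(ix/2+\sqrt{q}\,\xi_-^*)/\sqrt{p}$. The heterodyne result
$\xi_-^*$ is represented by $\hat{a}_-^\dagger+\hat{w}$, with
another vacuum mode $\hat{w}$. By dominated convergence, the
limiting signal is the parity of the Gaussian mode
\begin{equation}
\hat{b}_++\sqrt{q/p}\,(\hat{a}_-^\dagger+\hat{w})
+\frac{ix}{2\sqrt{p}}\,.
\end{equation}
Its quadratures are uncorrelated, with means 0 and $x/\sqrt{p}$
and variances $(1/\kappa+q)/p$ and $\Gamma/p$, where
$\Gamma=V^2\kappa+1-V^2+q$. Its Wigner function at the origin
gives the parity
\begin{equation}\label{Squeezed}
\frac{p}{\sqrt{(1/\kappa+q)\Gamma}}\;e^{-x^2/2\Gamma}\,.
\end{equation}
For 10\,dB of squeezing and no loss, this peak is 0.9977 high and
3.15 times narrower than the parity peak of coherent light. At
$x^2=0.09\,\Gamma$, its sensitivity is $0.333/\sqrt{\bar{n}}$.

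We should stress that these results are theoretical. Our numbers
are evaluations of the formulas above, and
Eqs.~\ref{Gauss}--\ref{Squeezed} concern the bright limit. Both
receivers are more demanding than a single photon counter, and
need both output ports. If the mismatch is stable and known
exactly, a fixed mode filter is enough, but a calibration error
generally restores a background proportional to $\bar{n}$. As in
earlier works, the sensitivity is local and refers to the
observable that produces the narrow peak. The intensity difference
at mid-fringe reaches $1/(V\sqrt{\bar{n}})$, though without
super-resolution. Finally, our method does not remove phase jitter
that is common to all the photons of a pulse, which has been
suggested as another cause of the observed decay \cite{Feng14}.
Jitter widens a peak by the same factor by which it lowers it. No
such widening was seen in Ref.~\cite{Cohen14}, whose heights and
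widths are consistent with Eq.~\ref{Fields}.

In conclusion, counting only the unpaired photons at the dark port
removes the exponential penalty of mode mismatch from parity and
zero-photon detection. The peak heights are bounded from below by
the visibility alone, and the resolution continues to improve as
$1/\sqrt{\bar{n}}$. At a visibility for which the SNL was followed
up to 200 photons, the ideal sensitivity stays within $0.8\%$ of
it from ten photons upwards. For bright pulses, this is beyond the
reach of every mode-insensitive counting network with a binary
output, but it can be achieved with heterodyne detection,
feed-forward and a single-photon detector.

\end{document}
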